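\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dP}{d_{\mathbb{P}}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}

\title{Gromov-Hausdorff distances from simply connected geodesic spaces to the Euclidean circle and to projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
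We show that the least Gromov-Hausdorff distance from a simply connected geodesic space to the unit circle with its Euclidean metric is $\frac{3\sqrt3}{8}$, which answers a question of Rodr\'iguez Mart\'in. This value and his value $\frac{\pi}{4}$ for the geodesic circle are instances of one formula, which we prove for real projective spaces of every dimension and for every metric that is a concave function of the round one. The minimum is always attained by a compact contractible geodesic space. The lower bounds come from a stability theorem for fundamental groups in which only one of the two spaces has to be a length space.
\end{abstract}

\section{Introduction}

Throughout, $d$ is the angular metric on the unit sphere $\Sp^n\subseteq\R^{n+1}$, $n\geq1$, and the projective space $\RP^n=\Sp^n/\{\pm1\}$ carries the round metric $\dP(p,q)=\min(d(p,q),d(p,-q))$. The unit circle also has the Euclidean metric $d_{\R^2}(p,q)=\|p-q\|$.

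Few Gromov-Hausdorff (GH) distances are known exactly. Examples include the distances between certain spheres \cite{LMS} and those from the geodesic circle to intervals \cite{JT}. The distance from a circle to its sufficiently dense subsets is also known, both for the geodesic metric \cite{AMMVZ} and for the Euclidean one \cite{BO}.

This article is about the distance from a given space to the whole class of simply connected geodesic spaces. For $(\Sp^1,d)$, Lim, M\'emoli and Okutan \cite{LMO} obtained the lower bound $\frac\pi6$ and conjectured $\frac\pi3$. Rodr\'iguez Mart\'in \cite{RM} proved that the correct value is $\frac\pi4$ and that a tripod attains it. His lower bound rests on a theorem about pairs of length spaces. Adapting its proof to $(\Sp^1,d_{\R^2})$, which is not a length space, he obtained a lower bound of about $0.49165$ and left the following problem open.

\begin{question}[{cf. \cite[Question 2.4]{RM}}]\label{Q}
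How close, in the GH distance, can a simply connected geodesic space be to $(\Sp^1,d_{\R^2})$?
\end{question}

We know of no later improvement of that bound. We answer Question \ref{Q} as a special case of a general formula, for which we need some notation.

A metric space is a \textit{length space} if distances are infima of lengths of paths, and it is \textit{geodesic} if these infima are attained. For a nonempty metric space $Y$ let
\[
\sigma(Y):=\inf\{\dgh(X,Y);\ X\text{ a simply connected length space}\}.
\]
Call a function $f:[0,\frac\pi2]\to[0,\infty)$ \textit{admissible} if it is continuous, concave, nondecreasing and not identically zero, and $f(0)=0$. Then $f\circ\dP$ is a metric inducing the usual topology, and we write $\RP^n_f:=(\RP^n,f\circ\dP)$. The squaring map of the unit complex numbers identifies $\RP^1_f$ with $(\Sp^1,d)$ when $f(t)=2t$, and with $(\Sp^1,d_{\R^2})$ when $f(t)=2\sin t$.

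\begin{theorem}\label{Main}
For every $n\geq1$ and every admissible $f$,
\[
\sigma(\RP^n_f)=D_f:=\max_{k=3,4,\dots}\ \frac{k}{2(k+1)}\,f\Big(\frac\pi k\Big).
\]
More precisely:
\begin{enumerate}
\item[\textup{(a)}] If $X$ is a length space with $\dgh(X,\RP^n_f)<D_f$, then $\pi_1(X)$ surjects onto $\pi_1(\RP^n)$.
\item[\textup{(b)}] There is a compact contractible geodesic space $X$ with $\dgh(X,\RP^n_f)=D_f$. For $n=1$ it can be taken to be a segment or a tripod.
\end{enumerate}
\end{theorem}

\begin{cor}\label{Euclid}
We have $\sigma(\Sp^1,d_{\R^2})=\frac{3\sqrt3}{8}\approx0.64952$, and $\sigma(\RP^n,\dP)=\frac\pi8$ for all $n\geq1$. These values are attained by compact contractible geodesic spaces.
\end{cor}

Indeed, for $f(t)=2\sin t$ the term $k=3$ equals $\frac{3\sqrt3}8$, and the others are at most $\frac{\pi}{k+1}\leq\frac\pi5<\frac{3\sqrt3}8$. For $f(t)=t$ the $k$-th term is $\frac{\pi}{2(k+1)}$. The case $n=1$, $f(t)=2t$ of Theorem \ref{Main} is the value $\frac\pi4$ of \cite{RM}. No term can be omitted from the formula: for $f(t)=t^{1/(m+1)}$ with $m\geq3$ an integer, the maximum is attained only at $k=m$.

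Part (a) comes from a result about arbitrary metric spaces. For $r>0$ and an integer $k\geq3$, form a $2$-complex with vertex set $Y$ by joining distinct points at distance $<r$ by an edge, and attaching a disk along every closed edge path with at most $k$ edges. Let $\pi_1^{r,k}(Y,y_0)$ be its fundamental group. For $k=3$ this is the fundamental group of the open Vietoris-Rips complex at scale $r$. Sampling loops finely gives a homomorphism $j:\pi_1(Y,y_0)\to\pi_1^{r,k}(Y,y_0)$; see Lemma \ref{Sampling}.

\begin{theorem}\label{Stability}
Let $X$ be a length space, let $(Y,y_0)$ be any pointed metric space, and suppose $\dgh(X,Y)<D$. Let $k\geq3$ and $r=2D\left(1+\frac1k\right)$. Then there is a homomorphism $\pi_1(X)\to\pi_1^{r,k}(Y,y_0)$ whose image contains $j(\pi_1(Y,y_0))$.
\end{theorem}

In Section \ref{Lower} we prove Theorem \ref{Stability} and deduce Theorem \ref{Main}(a). We also explain how the isomorphism theorem of \cite{RM} is recovered when $k=3$ and $Y$ is a length space.

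\begin{remark}
Transferring loops between nearby spaces is a classical technique; see \cite{Pe,SW,RM}. The groups $\pi_1^{r,3}$ are the discrete fundamental groups of Berestovskii, Plaut and Wilkins \cite{BP,PW}, which were studied from the viewpoint of persistence in \cite{Vi,MZ}. Filling in squares as well as triangles appears in \cite{BCW}. What matters in Theorem \ref{Stability} is the scale $2D(1+\frac1k)$, which leads to sharp bounds for every $k$. For the round metric on $\RP^n$, the lower bound $\frac\pi8$ already follows from \cite[Theorem 1.3]{RM}; what is new in that case is its sharpness for $n\geq2$.
\end{remark}

Section \ref{Upper} proves Theorem \ref{Main}(b) by means of two constructions. One of them was suggested by the tripod of \cite[Section 3]{RM} and contains it as a special case. We work with \textit{correspondences}, that is, subsets $R\subseteq X\times Y$ which project onto both factors. Setting
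\[
\dis(R):=\sup\{|d_X(x,x')-d_Y(y,y')|;\ (x,y),(x',y')\in R\},
\]
one has $\dgh(X,Y)=\frac12\inf_R\dis(R)$, see \cite[Theorem 7.3.25]{BBI}.

Finally, in Section \ref{General} we estimate $\sigma(Y)$ for every length space $Y$. If $\rho(Y)$ is the scale at which its Vietoris-Rips complex becomes simply connected, then $\frac38\rho(Y)\leq\sigma(Y)\leq\frac12\rho(Y)$, and we prove that neither constant can be improved.

\section{Proof of Theorem \ref{Stability}}\label{Lower}

Fix $r>0$ and $k\geq3$. An \textit{$r$-chain} with $m$ steps in $Y$ is a sequence $(y_0,\dots,y_m)$ with $d_Y(y_{i-1},y_i)<r$ for all $i$. It defines an edge path in the complex above, where repeated points count as constant steps. We write $c\sim c'$ when two $r$-chains define path-homotopic edge paths. A closed $r$-chain with at most $k$ steps is trivial. Removing one point at a time, we also see that
\begin{equation}\label{Clique}
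(y_0,\dots,y_m)\sim(y_0,y_m)\quad\text{if }d_Y(y_i,y_l)<r\text{ for all }i,l.
\end{equation}

\begin{lemma}\label{Sampling}
Let $g:X\to Y$ be a possibly discontinuous map of metric spaces, and let $\varepsilon>0$ be such that $d_X(x,x')<\varepsilon$ implies $d_Y(g(x),g(x'))<r$. Given a path $\alpha$ in $X$, cut it into pieces of diameter $<\varepsilon$ and apply $g$ to their endpoints. The class $g_*[\alpha]$ of the resulting $r$-chain depends only on the path-homotopy class of $\alpha$, and $g_*$ respects concatenation.
\end{lemma}

\begin{proof}
By \eqref{Clique}, refining the subdivision does not change the class, and any two subdivisions have a common refinement. Given a path-homotopy $[0,1]^2\to X$, divide $[0,1]^2$ into a grid of squares whose images have diameter $<\varepsilon$. The four corners of each square yield points of $Y$ at mutual distances $<r$. So by \eqref{Clique} we can push the chain across the squares one at a time without changing its class. The last assertion is immediate.
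\end{proof}

The homomorphism $j$ of the introduction is $(\mathrm{Id}_Y)_*$, where any $\varepsilon\leq r$ may be used.

\begin{proof}[Proof of Theorem \ref{Stability}]
Take a correspondence $R\subseteq X\times Y$ with $\varepsilon:=2D-\dis(R)>0$. Choose $x_0$ with $(x_0,y_0)\in R$, and a map $g:X\to Y$ with graph contained in $R$ and $g(x_0)=y_0$. Points at distance $<\varepsilon$ are sent to points at distance $<2D<r$. Thus Lemma \ref{Sampling} gives a homomorphism $g_*:\pi_1(X,x_0)\to\pi_1^{r,k}(Y,y_0)$.

Let $\beta$ be a loop at $y_0$. Cut it into pieces of diameter $<\varepsilon$, with endpoints $y_0,y_1,\dots,y_m=y_0$. Choose points $x_i$ with $(x_i,y_i)\in R$ and $x_m=x_0$. Since $d_X(x_{i-1},x_i)<\varepsilon+\dis(R)=2D$, there is a path $\alpha_i$ of length $<2D$ from $x_{i-1}$ to $x_i$. We will show that the loop $\alpha=\alpha_1\cdots\alpha_m$ satisfies
\begin{equation}\label{Hit}
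g_*[\alpha]=j[\beta].
\end{equation}

Fix $i$, and cut $\alpha_i$ at points $z_1,\dots,z_{k-1}$ into $k$ subpaths of length $<\frac{2D}k$. Let $S_l$ be the set of points of $Y$ related by $R$ to some point of the $l$-th subpath. Any two points of $S_l$ are at distance less than
\[
\frac{2D}{k}+\dis(R)=r-\varepsilon.
\]
Moreover $y_{i-1}\in S_1$, $y_i\in S_k$ and $w_l:=g(z_l)\in S_l\cap S_{l+1}$. Let $c_i$ be a chain representing $g_*[\alpha_i]$, obtained by refining this subdivision. Applying \eqref{Clique} within each $S_l$ gives
\[
(y_{i-1},c_i,y_i)\sim(y_{i-1},w_1,\dots,w_{k-1},y_i).
\]
Now $d_Y(w_{k-1},y_{i-1})\leq d_Y(w_{k-1},y_i)+d_Y(y_i,y_{i-1})<r$. So we may insert $y_{i-1}$ before the last point, and then delete a closed chain with $k$ steps:
\[
(y_{i-1},c_i,y_i)\sim(y_{i-1},w_1,\dots,w_{k-1},y_{i-1},y_i)\sim(y_{i-1},y_i).
\]
Concatenate these equivalences for $i=1,\dots,m$. On the left the backtracks $(g(x_i),y_i,g(x_i))$ cancel, leaving a representative of $g_*[\alpha]$. On the right we obtain a representative of $j[\beta]$. This proves \eqref{Hit}.
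\end{proof}

To return from chains to paths we use the following observation. Let $W$ be a topological space containing $Y$, and assign to each edge of our complex a path in $W$ with the same endpoints. If all closed $r$-chains with at most $k$ steps become nullhomotopic loops, then the assignment extends continuously to the whole complex. Hence equivalent chains become path-homotopic paths, and we get a \textit{realization} homomorphism $\kappa:\pi_1^{r,k}(Y,y_0)\to\pi_1(W,y_0)$.

\begin{proof}[Proof of Theorem \ref{Main}(a)]
The terms defining $D_f$ are positive and tend to $0$, so the maximum is attained at some $k$. Apply Theorem \ref{Stability} with this $k$, $Y=\RP^n_f$ and $D=D_f$, so that $r=f(\frac\pi k)$.

Each step $(p,q)$ of an $r$-chain satisfies $\dP(p,q)<\frac\pi k$, and we assign to it the shortest round geodesic from $p$ to $q$. A closed chain with at most $k$ steps becomes a loop of round length $<\pi$. Such a loop is nullhomotopic, because distinct lifts of a point to the universal cover of $(\RP^n,\dP)$ are at distance $\geq\pi$. We thus have a realization $\kappa:\pi_1^{r,k}(Y,y_0)\to\pi_1(Y,y_0)$.

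A path of small diameter is path-homotopic to the shortest geodesic between its endpoints, so $\kappa\circ j$ is the identity. Therefore the composition of $\kappa$ with the homomorphism of Theorem \ref{Stability} is surjective.
\end{proof}

\begin{note}
Suppose that $X$ and $Y$ are both length spaces, that $\dgh(X,Y)<D$, and that loops of diameter $<4D$ are nullhomotopic in each. Then $\pi_1(X)\cong\pi_1(Y)$ by \cite[Theorem 1.3]{RM}. This can be recovered from \eqref{Hit} with $k=3$ and $r=\frac{8D}3$.

Indeed, loops of length $<3r$ have diameter $<4D$. So assigning paths of length $<r$ to edges defines realizations $\kappa_X,\kappa_Y$. They are left inverses of the respective maps $j$, as one sees by cutting loops into pieces of diameter $<D$. Choose $g':Y\to X$ with $(g'(y),y)\in R$ for all $y$ and $g'(y_0)=x_0$, and take $x_i=g'(y_i)$ in the proof of Theorem \ref{Stability}. Then $\kappa_Xg'_*[\beta]=[\alpha]$ and $\kappa_Yg_*[\alpha]=[\beta]$. By symmetry, $\kappa_Yg_*$ and $\kappa_Xg'_*$ are inverse isomorphisms.
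\end{note}

\section{Contractible geodesic spaces at distance $D_f$ from $\RP^n_f$}\label{Upper}

Fix $n$ and $f$, and put $\delta:=2D_f$. Thus
\begin{equation}\label{Polygons}
f\Big(\frac\pi k\Big)\leq\delta+\frac\delta k\quad\text{for all }k\geq3,\text{ with equality for some }k.
\end{equation}
For $s\in[0,\pi]$ and $v\in\Sp^{n-1}$, we denote by $(s,v)$ the point $(v\sin s,\cos s)$ of $\Sp^n$; here $\Sp^0=\{\pm1\}$. If $p=(s,v)$, $q=(s',v')$, and $\varphi\in[0,\pi]$ is the angle between $v$ and $v'$, then the law of cosines reads
\begin{equation}\label{Hav}
\sin^2\frac{d(p,q)}2=\sin^2\frac{s-s'}2+\sin s\,\sin s'\,\sin^2\frac\varphi2.
\end{equation}

Let $H$ be the closed hemisphere $\{s\leq\frac\pi2\}$. We will construct a compact contractible geodesic space $X$ and a surjection $\Phi:H\to X$ such that
\begin{equation}\label{Goal}
\big|d_X(\Phi(p),\Phi(q))-f(\dP(p,q))\big|\leq\delta\quad\text{for all }p,q\in H.
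\end{equation}
Then $\{(\Phi(p),[p]);p\in H\}$ is a correspondence between $X$ and $\RP^n_f$ of distortion at most $\delta$. Together with part (a), this proves Theorem \ref{Main}(b). The construction depends on whether the diameter $f(\frac\pi2)$ exceeds $\frac{3\delta}2$.

\subsection*{The case $f(\frac\pi2)>\frac{3\delta}{2}$}

For a parameter $b\in(0,\frac\pi4]$, consider the convex spherical caps
\[
K:=\Big\{s\leq\frac b2\Big\}\subseteq C:=\Big\{s\leq\frac\pi2-\frac b2\Big\}
\]
and the isometric involution $\iota(s,v):=(s,-v)$ of $\Sp^n$. Let $\E_b$ be obtained from $C$ by identifying $z$ with $\iota z$ for each $z\in K$. For $x,y\in C$ set
\[
e(x,y):=\min_{z\in K}\big(d(x,z)+d(\iota z,y)\big),\qquad d_b(x,y):=\min\big(d(x,y),e(x,y)\big).
\]

\begin{claim}
The function $d_b$ induces a metric on $\E_b$ which makes it a compact contractible geodesic space. For $n=1$ it is a tripod with legs of lengths $\frac\pi2-b$, $\frac\pi2-b$ and $\frac b2$.
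\end{claim}

\begin{proof}
The function $e$ is symmetric and is $1$-Lipschitz in each variable with respect to $d$. Also $e(x,y)+e(y,w)\geq d(x,w)$, because for $z,z'\in K$,
\[
d(x,z)+d(\iota z,y)+d(y,z')+d(\iota z',w)\geq d(x,z)+d(z,\iota z')+d(\iota z',w).
\]
These facts give the triangle inequality for $d_b$. It vanishes exactly when $x=y$, or when $x\in K$ and $y=\iota x$.

The projection $C\to\E_b$ is $1$-Lipschitz, so $\E_b$ is compact and has the quotient topology. By convexity of $C$, each distance in $\E_b$ is realized by the image of one spherical segment or of two. The homotopy $(s,v)\mapsto(ts,v)$, $t\in[0,1]$, respects the identifications, so it descends to a contraction of $\E_b$. For $n=1$, $C$ is an interval and its central subinterval $K$ is folded in half.
\end{proof}

Define a surjection $F:H\to C$ by
\[
F(s,v):=\big(\min(s,\pi-b-s),\,v\big).
\]
It fixes $C$ and reflects the band $A:=H\setminus C$ into the band $\{\frac\pi2-b\leq s\leq\frac\pi2-\frac b2\}$. It increases neither $|s-s'|$ nor $\sin s$, so by \eqref{Hav} it is $1$-Lipschitz for $d$.

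\begin{claim}\label{Fold}
For all $p,q\in H$ we have
\[
\dP(p,q)-b\leq d_b(Fp,Fq)\leq\dP(p,q)+\pi-3b.
\]
\end{claim}

\begin{proof}
We begin with the upper bound, which is clear if $\dP(p,q)=d(p,q)$. Otherwise, a shortest arc from $p$ to $-q$ meets the equator at a point $w=(\frac\pi2,v)$, and $\dP(p,q)=d(p,w)+d(-w,q)$. We have $F(\pm w)=(\frac\pi2-b,\pm v)$. Taking $z=(\frac b2,v)$ shows that $e(Fw,F(-w))\leq\pi-3b$. Hence
\[
d_b(Fp,Fq)\leq d(p,w)+(\pi-3b)+d(-w,q)=\dP(p,q)+\pi-3b.
\]

For the lower bound we must show that both $d(Fp,Fq)$ and $e(Fp,Fq)$ are at least $\dP(p,q)-b$. Up to exchanging $p$ and $q$, there are three cases.
\begin{itemize}
\item $p,q\in C$. Then $Fp=p$ and $Fq=q$. Since $d(z,\iota z)\leq b$ for $z\in K$, we have $e(p,q)\geq d(p,q)-b$, and both inequalities follow.

\item $p=(s,v)\in A$ and $q\in C$. Here $d(p,Fp)=2s-\pi+b\leq b$, so $d(Fp,q)\geq\dP(p,q)-b$. Moreover, $-p=(\pi-s,-v)$ is at distance $b$ from $\iota Fp=(\pi-b-s,-v)$. So for every $z\in K$,
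\[
\dP(p,q)\leq d(-p,q)\leq b+d(\iota Fp,\iota z)+d(\iota z,q)=b+d(Fp,z)+d(\iota z,q).
\]

\item $p,q\in A$. Both $Fp$ and $Fq$ are at distance at least $\frac\pi2-\frac{3b}2$ from $K$. As $b\leq\frac\pi4$,
\[
e(Fp,Fq)\geq\pi-3b\geq\frac\pi2-b\geq\dP(p,q)-b.
\]
Put $a:=\frac12\dP(p,q)\leq\frac\pi4$. On $A$, the map $F$ preserves $|s-s'|$ and $\varphi$, and it multiplies $\sin s$ by a factor of at least $\cos b$. By \eqref{Hav},
\[
\sin\frac{d(Fp,Fq)}2\geq\cos b\,\sin a\geq\Big(\cos\frac b2-\sin\frac b2\Big)\sin a\geq\sin\Big(a-\frac b2\Big).
\]
The second inequality uses $\cos b=(\cos\frac b2-\sin\frac b2)(\cos\frac b2+\sin\frac b2)$, and the third uses $\sin a\leq\cos a$. Thus $d(Fp,Fq)\geq2a-b$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{Diam}
We have $\diam(\E_b)\leq\frac\pi3+\pi-3b$.
\end{claim}

\begin{proof}
The right side equals $\frac{7\pi}{12}+3(\frac\pi4-b)$. Let $x=(s,v)$ and $y=(s',v')$ be in $C$. If $\langle v,v'\rangle\geq-\frac14$, then $\langle x,y\rangle\geq-\frac14>\cos\frac{7\pi}{12}$, so $d(x,y)<\frac{7\pi}{12}$.

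Otherwise the unit vector $w:=\frac{v-v'}{\|v-v'\|}$ satisfies $\langle w,v\rangle=\langle-w,v'\rangle\geq\sqrt{5/8}>\frac34$. For $z:=(\frac b2,w)\in K$ we get
\[
\langle x,z\rangle\geq\cos s\cos\frac b2+\frac34\sin s\sin\frac b2\geq\frac78\sin b.
\]
The last step holds because the middle expression is concave in $s\in[0,\frac\pi2-\frac b2]$, and its values at the endpoints are $\cos\frac b2$ and the smaller number $\frac78\sin b$. The same bound holds for $\langle y,\iota z\rangle$. Hence $e(x,y)\leq2\theta(b)$, where $\theta(b):=\arccos(\frac78\sin b)$.

Differentiation shows that $\theta$ is $1$-Lipschitz, and $\theta(\frac\pi4)<\frac{7\pi}{24}$ because $\frac{7\sqrt2}{16}>0.61>\cos\frac{7\pi}{24}$. So $e(x,y)\leq\frac{7\pi}{12}+2(\frac\pi4-b)$, which suffices.
\end{proof}

We now choose $b$ and rescale. Let $\lambda$ be the slope of a supporting line of the concave function $f$ at $\frac\pi3$. By \eqref{Polygons},
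\begin{equation}\label{Tangent}
f(t)\leq f\Big(\frac\pi3\Big)+\lambda\Big(t-\frac\pi3\Big)\leq\frac{4\delta}3+\lambda\Big(t-\frac\pi3\Big)\quad\text{for }t\in\Big[0,\frac\pi2\Big].
\end{equation}
At $t=\frac\pi2$, our assumption $f(\frac\pi2)>\frac{3\delta}2$ gives $\lambda>\frac\delta\pi$. At $t=0$ we get $\frac{\lambda\pi}3\leq f(\frac\pi3)\leq\frac{4\delta}3$. Therefore
\[
b:=\frac13\Big(\pi-\frac\delta\lambda\Big)\in\Big(0,\frac\pi4\Big],\qquad\lambda(\pi-3b)=\delta.
\]
With this choice,
\begin{equation}\label{Sandwich}
\lambda\min\Big(t,\frac\pi3\Big)\leq f(t)\leq\delta+\lambda(t-b).
\end{equation}
The right inequality is \eqref{Tangent}. The left one follows from $\frac{\lambda\pi}3\leq f(\frac\pi3)$, since $f$ is concave and nondecreasing.

Let $X:=(\E_b,\lambda d_b)$, and let $\Phi:H\to X$ be induced by $F$. For $t=\dP(p,q)$, Claims \ref{Fold} and \ref{Diam} and inequality \eqref{Sandwich} give
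\[
f(t)-\delta\leq\lambda(t-b)\leq d_X(\Phi(p),\Phi(q))\leq\lambda\min\Big(t,\frac\pi3\Big)+\lambda(\pi-3b)\leq f(t)+\delta.
\]
This proves \eqref{Goal} in the first case.

\begin{note}
The Euclidean circle falls under this case, since $\delta=\frac{3\sqrt3}4$ and $2>\frac{9\sqrt3}8$. Here $\lambda=1$ and $b=\frac\pi3-\frac{\sqrt3}4$. So an optimal space in Question \ref{Q} is the tripod with legs of lengths
\[
\frac\pi6+\frac{\sqrt3}4,\qquad\frac\pi6+\frac{\sqrt3}4,\qquad\frac\pi6-\frac{\sqrt3}8.
\]
For the geodesic circle we have $\lambda=2$ and $b=\frac\pi4$, and $X$ is the tripod of \cite{RM}, with legs $\frac\pi2,\frac\pi2,\frac\pi4$.
\end{note}

\subsection*{The case $f(\frac\pi2)\leq\frac{3\delta}{2}$}

Extend $f$ to $[0,\infty)$ by the constant value $f(\frac\pi2)$; it remains concave. The function $h:=\max(f-\delta,0)$ is nondecreasing and vanishes near $0$. It is Lipschitz, because $f$ is Lipschitz away from $0$. Define
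\[
G(t):=\max_{k=1,2,\dots}k\,h\Big(\frac tk\Big),\qquad t\in[0,\pi].
\]
Only finitely many of the terms are nonzero on $[0,\pi]$, so $G$ is continuous and nondecreasing, with $G(0)=0$.

\begin{claim}\label{Envelope}
We have $G(\pi)=\delta$, and $G(t+t')\geq G(t)+h(t')$ whenever $t,t'\geq0$ and $t+t'\leq\pi$.
\end{claim}

\begin{proof}
By \eqref{Polygons}, the maximum of $kh(\frac\pi k)$ over $k\geq3$ is $\delta$. The terms $k=1,2$ are at most $\delta$, since $h(\pi)=h(\frac\pi2)\leq\frac\delta2$ by assumption.

The inequality is clear if $G(t)=0$ or $h(t')=0$. Otherwise $G(t)=k(f(\frac tk)-\delta)$ for some $k$, and $h(t')=f(t')-\delta$. Concavity then gives
\[
G(t)+h(t')\leq(k+1)\Big(f\Big(\frac{t+t'}{k+1}\Big)-\delta\Big)\leq G(t+t').\qedhere
\]
\end{proof}

For $s\in[-\frac\pi2,\frac\pi2]$ put $u(s):=\frac12\big(G(\frac\pi2+s)-G(\frac\pi2-s)\big)$. This function is odd, continuous and nondecreasing. By Claim \ref{Envelope} it maps $[0,\frac\pi2]$ onto $[0,\frac\delta2]$, and
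\begin{equation}\label{Spread}
|u(s)-u(s')|\geq h(|s-s'|)\quad\text{for all }s,s'\in\Big[-\frac\pi2,\frac\pi2\Big].
\end{equation}

Let $c\geq\frac\delta\pi$ be a Lipschitz constant for $h$. Let $X$ be the cone obtained from $[0,\frac\delta2]\times\Sp^{n-1}$ by collapsing $\{0\}\times\Sp^{n-1}$, with the quotient metric
\[
d_X([a,v],[a',v']):=\min\big(|a-a'|+c\varphi,\ a+a'\big),
\]
where $\varphi$ is the angle between $v$ and $v'$. This space is compact and contractible. For $n\geq2$ it is geodesic, since both expressions in the minimum are realized by paths. For $n=1$ it is a segment of length $\delta$, since $c\pi\geq\delta$.

Define the surjection $\Phi:H\to X$ by $\Phi(s,v):=[u(s),v]$. For $p=(s,v)$ and $q=(s',v')$ in $H$, the number $t:=\dP(p,q)$ is at most $|s-s'|+\varphi$ and at most $s+s'$. By \eqref{Spread},
\begin{align*}
|u(s)-u(s')|+c\varphi&\geq h(|s-s'|)+c\varphi\geq h(|s-s'|+\varphi)\geq h(t),\\
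u(s)+u(s')&=u(s)-u(-s')\geq h(s+s')\geq h(t).
\end{align*}
Hence $f(t)-\delta\leq d_X(\Phi(p),\Phi(q))\leq\diam(X)\leq\delta$. This gives \eqref{Goal} and completes the proof of Theorem \ref{Main}.\qed

\section{A two-sided estimate for arbitrary length spaces}\label{General}

For a length space $Y$ define
\[
\rho(Y):=\inf\{r>0;\ \pi_1^{r,3}(Y,y_0)\text{ is trivial}\}\in[0,\infty].
\]
In a length space the map $j$ is surjective. Indeed, each step of an $r$-chain can be joined by a path of length $<r$, and \eqref{Clique} applies to the points of that path. Also, $j$ kills every loop freely homotopic to one of length $<3r$, since the latter can be cut into three pieces of length $<r$. Consequently,
\begin{equation}\label{Short}
\rho(Y)\leq\frac\ell3\quad\text{if $\pi_1(Y)$ is normally generated by loops of length $\leq\ell$}.
\end{equation}
These facts are well known, see \cite{PW,Vi}.

One may wonder whether $\sigma(Y)$ is always the same multiple of $\rho(Y)$ as it is for the circle. It is not, and the next result gives the sharp range of the ratio. The upper bound uses the standard relation between Vietoris-Rips complexes and neighborhoods in $\ell^\infty$ \cite{LMO,MZ}; we include the short argument that we need.

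\begin{prop}\label{TwoSided}
Every length space $Y$ satisfies
\[
\frac38\rho(Y)\leq\sigma(Y)\leq\frac12\rho(Y).
\]
The left inequality is an equality for every $(\RP^n,\dP)$. The constant $\frac12$ cannot be lowered, even for finite metric graphs.
\end{prop}

\begin{proof}
Let $X$ be a simply connected length space with $\dgh(X,Y)<D$. By Theorem \ref{Stability} and the surjectivity of $j$, the group $\pi_1^{r,3}(Y,y_0)$ is trivial for $r=\frac{8D}3$. This proves the left inequality. For $(\RP^n,\dP)$ we have $\sigma=\frac\pi8$, and $\rho\leq\frac\pi3$ by \eqref{Short}, so equality holds.

Next suppose that $\pi_1^{r,3}(Y,y_0)$ is trivial. Embed $Y$ isometrically in $\ell^\infty(Y)$ by $y\mapsto d_Y(y,\cdot)-d_Y(y_0,\cdot)$. Let $B_y$ be the open ball of radius $\frac r2$ about $y$, and let $U:=\bigcup_{y\in Y}B_y$. If finitely many points of $Y$ are at mutual distances $<r$, their balls have a common point: in each coordinate, average the largest and smallest values. The union of these balls is then star-shaped, and it contains the straight segments between the centers. So straight segments define a realization $\kappa:\pi_1^{r,3}(Y,y_0)\to\pi_1(U,y_0)$.

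Any loop in $U$ based at $y_0$ is a concatenation of paths lying in balls $B_{y_0},B_{y_1},\dots,B_{y_m}=B_{y_0}$. Consecutive balls meet, so $(y_0,\dots,y_m)$ is an $r$-chain. Each ball is convex and each union of two consecutive balls is star-shaped, so the loop is homotopic to the polygon with vertices $y_0,\dots,y_m$. Thus $\kappa$ is surjective and $U$ is simply connected.

Give the connected open set $U$ its induced length metric. This does not change its topology, and it restricts to $d_Y$ on $Y$ because $Y$ is a length space. Every point of $U$ is still within $\frac r2$ of $Y$. Hence $\sigma(Y)\leq\frac r2$, which proves the right inequality. Its sharpness follows from Claim \ref{Grid} below.
\end{proof}

For an integer $m\geq1$, let $Y_m$ be the square grid formed by the points of $[0,m]^2$ with at least one integer coordinate, with its length metric. By \eqref{Short} we have $\rho(Y_m)\leq\frac43$, and so $\sigma(Y_m)\leq\frac23$.

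\begin{claim}\label{Grid}
We have $\sigma(Y_m)\to\frac23$ as $m\to\infty$.
\end{claim}

\begin{proof}
Put $r:=\frac43$, fix $\varepsilon\in(0,r)$, and let $M:=r(\lceil3/\varepsilon\rceil+2)$. It suffices to show that, for $m>2M$, there is no correspondence $R$ of distortion $\leq r-\varepsilon$ between a simply connected length space $X$ and $Y_m$.

Suppose there is one. Choose $g:X\to Y_m$ with graph in $R$, so that Lemma \ref{Sampling} applies, with $k=3$. Realize the steps of $r$-chains by shortest paths in $Y_m$. Loops of length $<4$ in $Y_m$ are nullhomotopic, so equivalent chains give path-homotopic paths. Fix $x_0\in X$ and a lift of $g(x_0)$ to the universal cover $T$ of $Y_m$, which is a tree.

For each vertex $p$ of the grid, choose $x_p$ with $(x_p,p)\in R$ and a path $\alpha_p$ from $x_0$ to $x_p$. Realize the chain $g_*[\alpha_p]$ followed by the step $(g(x_p),p)$, and lift the resulting path to $T$. Its endpoint $\tau(p)$ is a lift of $p$. It does not depend on $\alpha_p$, because $X$ is simply connected.

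If $p$ and $q$ are adjacent, then $d_X(x_p,x_q)<3$, so we may take $\alpha_q$ to be $\alpha_p$ followed by a path of length $<3$. Cutting that path into $\lceil3/\varepsilon\rceil$ pieces of length $<\varepsilon$ shows that $d_T(\tau(p),\tau(q))\leq M$.

Number the sides of $[0,m]^2$ cyclically. Let $T_i$ be the union of the segments $[\tau(p),\tau(q)]$ over adjacent vertices $p,q$ of the $i$-th side. Each $T_i$ is a compact subtree whose projection to $Y_m$ stays within distance $M$ of that side. As $m>2M$, we have $T_1\cap T_3=\varnothing$ and $T_2\cap T_4=\varnothing$. But each of $T_2$ and $T_4$ meets both $T_1$ and $T_3$, at the lifts of the corners. So both contain the shortest arc from $T_1$ to $T_3$, a contradiction.
\end{proof}

\end{document}
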